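# Sums of two consecutive powers: a Wieferich criterion, the first odd exponents, and almost all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $x^k+(x+1)^k=y^n$ in positive integers with $k\ge4$ and $n\ge2$. We prove that there is no solution for a set of exponents $k$ of density one. For even $k$, a solution forces $k$ to be divisible by a Wieferich prime congruent to $1$ modulo $4$. For odd $k$ we prove a class number criterion, which settles the open case $k=5$ and every $k\le40$. The main new tool is a Runge-type bound proved with an interpolation determinant.

## 1. Introduction

Consider
$$x^k+(x+1)^k=y^n,\qquad x,y\ge1,\quad k\ge4,\quad n\ge2. \tag{1}$$
No solution is expected. The modular method meets a serious obstacle in the trivial solutions $x=0,-1$, whose Frey varieties have complex multiplication.

### Previous results

Let $q$ be a prime factor of $n$. Work on generalized Fermat equations shows that a solution of (1) has
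$$q\ge5,\qquad q\nmid k,\qquad 4\nmid k,\qquad 3\nmid k. \tag{2}$$
These four statements are due to Darmon–Merel and Poonen [DM, Po], Wiles [Wi], Ellenberg and Bennett–Ellenberg–Ng [BEN], and Kraus and Bennett–Chen–Dahmen–Yazdani [BCDY, Remark 8], respectively.

Koutsianas and Tzanakis [KT] showed that (1) has no solution when $k\equiv2\pmod4$ and either $k\le100$ or $k$ has no prime factor $\equiv1\pmod 4$. They singled out odd $k$, and in particular $k=5$, as a very challenging problem.

Pintér [Pi] then proved $n<52k^2\log(2k)\log^2(50k)$ for odd $k$ and $n<216k\log^2(2500k)$ for even $k$. For $k=5$ he showed that $n$ is one of the 34 primes in $[23,181]$ and that there are at most 104 solutions. As far as we know, no odd $k$ prime to $3$ had been settled.

### New results

A prime $p$ is *Wieferich* if $2^{p-1}\equiv1\pmod{p^2}$.

**Theorem 1.** *If $k$ is even and (1) has a solution, then $k$ is divisible by a Wieferich prime $p\equiv1\pmod4$.*

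The only Wieferich primes below $6.7\cdot10^{15}$ are $1093$ and $3511$ [DK], and $3511\equiv 3\pmod 4$. So (1) has no solution for even $k<2186$, nor for any even $k\le10^{16}$ not divisible by $1093$.

Let $h_p^-$ be the relative class number of the $p$-th cyclotomic field.

**Theorem 2.** *Let $k$ be odd and cubefree, with largest prime factor $p$. If (1) has a solution and $q$ is a prime factor of $n$, then at least one of the following holds:*

* *(i) $q\mid h_p^-$ and $q<7p\log p$;*
* *(ii) $p$ is a Wieferich prime;*
* *(iii) $q<p$ and $2^{(p-1)(q-1)}\equiv p^{q-1}\pmod{q^{2q-1}}$.*

*There is no solution if $p\le37$. Together with Theorem 1 and (2), this shows that (1) has no solution with $4\le k\le40$.*

**Theorem 3.** *The number of $k\le Y$ for which (1) has a solution is*
$$O\left(Y\,\frac{\log\log\log Y}{\log\log Y}\right).$$
*Thus, for almost all $k$, a sum of two consecutive positive $k$-th powers is never a perfect power.*

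All three theorems are unconditional. They do not settle (1) completely: the first odd and even exponents left open are $41$ and $2186$.

Besides (2) and standard cyclotomic theory [IR, Wa], the proofs use two known results:

* Störmer's theorem: for odd $q\ge3$, the equation $X^2+1=2y^q$ has no solution with $X>1$ (see [KT, Theorem 1.2]).
* The bound $h_p^-\le2p(p/24)^{(p-1)/4}$ [Me].

**Notation.** We may assume that $n=q$ is prime and that (2) holds. Put
$$a=x+1,\qquad b=x,\qquad X=a+b,\qquad \kappa=\gcd(k,2).$$
We often *lift the exponent*: if $A,B$ are coprime, $r$ is odd and $\ell$ is a prime dividing $A+B$, then $v_\ell(A^r+B^r)=v_\ell(A+B)+v_\ell(r)$.

## 2. A Runge-type bound

The principle behind the next result goes back to Runge and Bombieri [Bo]. We need a bound for $\log X$ that is linear in the number of branch points, with a small constant. We obtain it from an interpolation determinant in the style of Laurent.

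**Proposition 4.** *Let $K$ be a number field and $q\ge5$ a prime. Let $R\in K(z)$ satisfy $R(0)=1$ and $R(z)R(-z)=1$, and suppose that $R$ is not a $q$-th power in $\overline{\mathbb Q}(z)$. Suppose that its zeros and poles are roots of*
$$\Delta(z)=\prod_{j=1}^G(1-\omega_j^2z^2)\in\mathbb Z[z],\qquad |\omega_j|<\Omega .$$
*Let $X>2\Omega$ be an integer with $R(1/X)=\beta^q$, $\beta\in K$. Put $F=R^{1/q}\in1+zK[[z]]$. Call an embedding $\sigma:K\to\mathbb C$ good if $\sigma(\beta)=F^\sigma(1/X)$, and let $\phi$ be the proportion of good embeddings. If $\delta=\phi-1/q>0$, then*
$$\log X\le\frac{G+3}{\delta^2}\log\left(\tfrac32q\Omega\right).$$

*Proof.* Note that $\Omega>1$. Write $R=\prod_\omega(1-\omega z)^{n_\omega}$, where $\omega$ runs over the algebraic integers $\pm\omega_j$. The series
$$F_\pm(s)=\beta^{\pm1}\prod_\omega\Big(1\mp\frac{\omega s}{X\mp\omega}\Big)^{n_\omega/q}\in K[[s]]$$
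is a $q$-th root of $R(\pm(1+s)/X)$.

Put $\tau=\delta/(2G+1)$. Let $L$ be an integer tending to infinity, and set
$$T=\lfloor\tau L\rfloor,\qquad M=\lfloor(L+2T)/q\rfloor-c,$$
where $c$ is a large fixed integer. Implied constants are independent of $L$.

Form a matrix with columns indexed by $(i,j)$, where $0\le i<q$ and $0\le j<M$. It has two kinds of rows:

* $L$ *origin rows*, containing the coefficient of $z^l$ in $z^jF^i$, for $0\le l<L$;
* $2T$ *point rows*, containing the coefficient of $s^t$ in $(\pm(1+s)/X)^jF_\pm^i$, for $0\le t<T$ and each sign.

*The columns are independent.* A relation gives a nonzero element $\sum_i P_i(z)R^{i/q}$, with $\deg P_i<M$, of the degree $q$ extension $K(z,R^{1/q})$ of $K(z)$. Its norm is a nonzero rational function whose numerator has degree at most $qM+c_0$, where $c_0$ depends only on $R$ and $q$. The norm vanishes to order at least $L$ at $0$ and at least $T$ at each of $\pm1/X$. This is impossible if $qc>c_0$.

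Choose a maximal independent set of origin rows and complete it with point rows to a nonzero $qM\times qM$ minor $D\in K$. Only $O(1)$ rows are omitted, and every origin row is a linear combination of the chosen origin rows.

*Lower bound.* Put $Q=q^{q/(q-1)}<\frac32q$. For integers $n$ and $l\ge0$, the number $Q^l\binom{n/q}{l}$ is an algebraic integer. The nonzero integer $\Pi=X^{2G}\Delta(1/X)$ is divisible by each $X\pm\omega$, and $|\Pi|\le(5X^2/4)^G$.

Origin row $l$ therefore becomes integral on multiplication by $Q^l$. Point row $t$ becomes integral on multiplication by a fixed integer times $X^M(Q\Pi)^t$. Hence
$$\frac1{[K:\mathbb Q]}\sum_\sigma\log|\sigma D|\ge-\frac{L^2}2\log Q-2MT\log X-T^2\log(Q|\Pi|)-O(L).$$

*Upper bound.* Every branch of $(R^\sigma)^{1/q}$ is holomorphic and bounded on $|z|\le1/\Omega$. This disc contains the points $\pm(1+s)/X$ with $|s|\le1$. By Cauchy's inequality, the entries of origin row $l$ are $O(\Omega^l)$ and the entries of the point rows are $O(1)$.

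If $\sigma$ is good, then $F^\sigma_\pm(s)=F^\sigma(\pm(1+s)/X)$, because $F(z)F(-z)=1$. Subtracting combinations of origin rows from a point row replaces each function $z^j(F^\sigma)^i$ by its Taylor remainder of order $L$. This remainder is $O((2\Omega/X)^L)$ on $|z|\le2/X$, and so are the new entries. Therefore
$$\frac1{[K:\mathbb Q]}\sum_\sigma\log|\sigma D|\le\frac{L^2}2\log\Omega-2\phi TL\log\frac X{2\Omega}+O(L\log L).$$

Compare the two bounds, divide by $L^2$ and let $L\to\infty$. Since $M/L\to(1+2\tau)/q$ and $4/q<1$,
$$\big(2\delta\tau-(2G+1)\tau^2\big)\log X\le\tfrac12\log(Q\Omega)+2\tau\log(2\Omega)+\tau^2(\log Q+G/4).$$
Multiplying by $2G+1$ gives
$$\delta^2\log X\le(G+\tfrac12)\log(Q\Omega)+2\log(2\Omega)+\tfrac13\log Q+\tfrac18\le(G+3)\log(Q\Omega).\qquad\square$$

## 3. Bounds in terms of one prime factor of $k$

Call an odd prime $p\mid k$ *terminal* if no prime factor of $k$ is $\equiv1\pmod p$. The largest prime factor of $k$ is terminal.

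Fix a solution of (1) and a terminal prime $p$. By (2), $p\ge5$ and $p\ne q$. Put
$$g=\tfrac{p-1}2,\qquad \zeta=\exp(2\pi i/p),\qquad K=\mathbb Q(\zeta),\qquad \mathfrak p=(1-\zeta).$$
Let $\sigma_t$ be the automorphism $\zeta\mapsto\zeta^t$, and let $\mathrm N$ be the norm from $K$ to $\mathbb Q$. Define
$$\alpha=\frac{a^\kappa+\zeta b^\kappa}{1+\zeta},\qquad \rho=\alpha/\bar\alpha,\qquad \rho_t=\sigma_t\rho .$$

We have $\mathrm N\alpha=(a^{\kappa p}+b^{\kappa p})/(a^\kappa+b^\kappa)$. Any prime $\ell\ne p$ dividing this number is $\equiv1\pmod p$ and does not divide $a^\kappa+b^\kappa$. Since $p$ is terminal, $\ell\nmid k$, and lifting the exponent gives $v_\ell(\mathrm N\alpha)=v_\ell(y^q)$. The conjugates of $\alpha$ are coprime away from $\mathfrak p$. Hence
$$(\alpha)=\mathfrak p^e\mathfrak a^q,\qquad \mathrm N\alpha=p^ew^q<a^{\kappa(p-1)},\qquad w=\mathrm N\mathfrak a . \tag{3}$$
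Here $e=1$ if $p\mid a^\kappa+b^\kappa$ and $e=0$ otherwise. The conjugates of $\mathfrak a$ are pairwise coprime, and $w>1$ because $\mathrm N\alpha\ge2^{p-2}>p$.

Let $V$ be the space of $\theta\in\mathbb F_q^g$ for which $\rho^\theta=\prod_{t=1}^g\rho_t^{\theta_t}$ is a $q$-th power in $K$.

**Lemma 5.** *We have $\dim V\ge g-v_q(h_p^-)$ and $\dim V\ge\lfloor\sqrt p\rfloor-2$.*

*Proof.* Suppose $(\mathfrak a/\bar{\mathfrak a})^\theta=(\gamma)$ is principal. Then $\rho^\theta=\varepsilon\gamma^q$ for a unit $\varepsilon$, so $\rho^{2\theta}=(\varepsilon/\bar\varepsilon)(\gamma/\bar\gamma)^q$. The root of unity $\varepsilon/\bar\varepsilon$ is a $q$-th power, so $\theta\in V$.

The map $\theta\mapsto[(\mathfrak a/\bar{\mathfrak a})^\theta]$ takes values in the relative class group, which has order $h_p^-$. This proves the first bound.

For the second, use $\sigma_t^{-1}\rho$, $1\le t\le g$, in place of the $\rho_t$. This only permutes the coordinates and changes their signs. By Stickelberger's theorem, $\sum_{t=1}^{p-1}\lfloor ct/p\rfloor\sigma_t^{-1}$ annihilates the class group for $2\le c<p$. Since $\bar\rho=\rho^{-1}$, the space $V$ contains $(2\lfloor ct/p\rfloor-c+1)_{t\le g}$.

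Taking $c=2$ shows that $V$ contains $(1,\dots,1)$. It therefore contains $(\lfloor ct/p\rfloor)_{t\le g}$. For $3\le c\le\sqrt p$, the first nonzero entry of this vector is a $1$ in position $\lceil p/c\rceil$, and these positions are distinct. $\square$

**Proposition 6.** *Put $\lambda=\log 8p$.*

*(a) If $p\ge13$ and $q>8p$, then*
$$\log X\le\frac{4\lambda^2}{(\lambda+3)^2}\,(\kappa g+3)\log(\kappa pq).$$

*(b) If $p$ exceeds an absolute constant, then $q\le p^3$ and $\log X\le p^6$.*

*Proof.* We have $\rho_t=R_t(1/X)$, where
$$R_t(z)=\frac{(1+z)^\kappa+\zeta^t(1-z)^\kappa}{\zeta^t(1+z)^\kappa+(1-z)^\kappa}.$$
The zeros and poles of $R_1,\dots,R_g$ are simple and pairwise distinct. Their reciprocals are the $2\kappa g$ conjugate algebraic integers $(\nu+1)/(\nu-1)$, where $\nu$ is a primitive $2\kappa p$-th root of unity. These have absolute value less than $\Omega=2\kappa p/\pi$.

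Suppose first that $X>2\Omega$. For $\theta\in V$, lifted to $\mathbb Z^g$, put $R=\prod R_t^{\theta_t}$ and $F=R^{1/q}$. Let $\beta$ be the unique $q$-th root of $\rho^\theta$ in $K$. Then
$$\xi_t(\theta)=\sigma_t(\beta)/F^{\sigma_t}(1/X)\qquad(1\le t\le g)$$
is a $q$-th root of unity independent of the lift, and $\xi_t$ is a character of $V$. The embeddings $\sigma_{\pm t}$ are good exactly when $\xi_t(\theta)=1$. For $\theta\ne0$, Proposition 4 gives
$$\log X\le\delta^{-2}(\kappa g+3)\log(\kappa pq),\qquad \delta=\frac{\#\{t:\xi_t(\theta)=1\}}g-\frac1q, \tag{4}$$
provided $\delta>0$. If $X\le2\Omega$, the inequality in (4) is trivially true for every $\delta\in(0,1]$.

(a) Put $r=v_q(h_p^-)$. By Lemma 5, some nonzero $\theta\in V$ lies in the kernels of at least $g-r-1$ of the $\xi_t$. For this $\theta$,
$$\delta\ge1-\frac{r+1}g-\frac1{8p}.$$
It suffices to show that $\delta\ge\frac12+\frac3{2\lambda}$.

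If $p\le23$, then $h_p^-\le2p<q$. So $r=0$ and $\delta\ge\frac56-\frac1{104}>\frac12+\frac3{2\log104}$.

If $p\ge29$, the class number bound gives $r\le1+\frac g2\big(1-\frac{\log192}\lambda\big)$. Hence
$$\delta\ge\frac12+\frac{2.6}\lambda-\frac2g-\frac1{8p}.$$
This suffices, since $\frac2g+\frac1{8p}<\frac1\lambda$ for $p\ge29$.

(b) If $q>8p$, combine (a) with $2^q\le w^q<X^{2p}$.

Suppose $q\le8p$, and put $s=\dim V-1$. By Lemma 5, $q^s>g$ for large $p$. Average over the nonzero $\theta$ in an $s$-dimensional subspace of $\ker\xi_1$. The mean number of $t$ with $\xi_t(\theta)=1$ is at least
$$1+(g-1)\frac{q^{s-1}-1}{q^s-1}=\frac gq+\frac{q-1}q\Big(1-\frac{g-1}{q^s-1}\Big)>\frac gq .$$
So some nonzero $\theta$ has $\delta\ge1/(gq)$, and (4) gives $\log X\ll p^5\log p$. $\square$

For small $p$ we need a Liouville inequality. The device of cancelling roots of unity in it is due to Mihăilescu (see [Bi]).

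Suppose $q\nmid h_p^-$. By Lemma 5, $\rho=\mu^q$ with $\mu\in K$ and $(\mu)=\mathfrak a/\bar{\mathfrak a}$. Put $\omega=(1-\zeta)/(1+\zeta)$. Its conjugates are purely imaginary and have absolute value less than $2p/\pi$. Moreover
$$\rho=\frac{1+\omega s}{1-\omega s},\qquad s=\frac{a^\kappa-b^\kappa}{a^\kappa+b^\kappa}\le\frac\kappa X.$$
We can therefore write
$$\sigma_t\mu=\exp\Big(\frac{2\pi i(j_t+\epsilon_t)}q\Big),\qquad j_t\in\mathbb Z,\quad |j_t|<\frac q2,\quad |\epsilon_t|<\frac{2\kappa p}{\pi^2X}, \tag{5}$$
with $\epsilon_t$ real. A *relation of length $H$* is a nonzero $\theta\in\mathbb Z^g$ with $\sum\theta_tj_t\equiv0\pmod q$ and $\sum|\theta_t|=H$. When $g=2$, Minkowski's theorem gives a relation of length at most $\sqrt{2q}$.

**Lemma 7.** *If $q\nmid h_p^-$ and there is a relation of length $H$, then*
$$X<\frac{2^{g+1}\kappa pH}{\pi q}\,w^{H/2}.$$

*Proof.* The number $\nu=\prod(\sigma_t\mu)^{\theta_t}$ has denominator ideal of norm $w^H>1$, so $\nu\ne1$. All its conjugates have absolute value $1$. Thus
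$$w^{-H}\le\mathrm N(\nu-1)\le4^{g-1}|\nu-1|^2.$$
By (5), $|\nu-1|<4\kappa pH/(\pi qX)$. $\square$

## 4. Even exponents: proof of Theorem 1

Let $k=2m$ with $m$ odd. If a prime $p$ divides $m$ but not $y$, then $a^{k/p}+b^{k/p}$ is coprime to its cofactor in $y^q$, so it is a $q$-th power. Repeating this step, we may assume that **every prime factor of $m$ divides $y$**.

Störmer's theorem shows that $m>1$, since $2(a^2+b^2)=X^2+1$. Every prime factor of $m$ divides a sum of two coprime squares, so it is $\equiv1\pmod4$. We assume that none of them is Wieferich and derive a contradiction.

### 4.1. Congruences for $q$

Factoring in $\mathbb Z[i]$ gives $a^m+ib^m=(u+iv)^q$ and $y=u^2+v^2$. Here $u,v$ are nonzero, coprime and of opposite parity. Put $\varepsilon=(-1)^{(q-1)/2}$ and
$$f(u,v)=\sum_j(-1)^j\binom q{2j}u^{q-1-2j}v^{2j}.$$
Then
$$a^m=uf(u,v),\qquad b^m=\varepsilon vf(v,u),\qquad f(u,v)\equiv(2u)^{q-1}\pmod y. \tag{6}$$
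Since $f(u,v)\equiv\varepsilon qv^{q-1}\pmod{u^2}$, the gcd of $u$ and $f(u,v)$ divides $q$. If $q\mid a$, then $q\mid u$ and $q\,\|\,f(u,v)$. The symmetric statements hold for $b$ and $v$.

**Case I: $q\nmid ab$.** Then $u=u_1^m$, $v=v_1^m$ and $f(u,v)=C^m$ for integers $u_1,v_1,C$.

Let $p^j\,\|\,m$ with $j\ge1$. The number $y$ is a sum of two coprime $p^j$-th powers and is divisible by $p$. Lifting the exponent gives $p^{j+1}\mid y$. By (6), $2^{q-1}$ is a $p^j$-th power modulo $p^{j+1}$, so
$$2^{(q-1)(p-1)}\equiv1\pmod{p^{j+1}}.$$
As $p$ is not Wieferich, $p^j\mid q-1$. Hence
$$q\equiv1\pmod{2m}. \tag{7}$$

If $m=p$ is prime, we can say more. The integer $u-\varepsilon v$ divides
$$\operatorname{Re}(u+iv)^q-\operatorname{Im}(u+iv)^q=a^p-b^p.$$
Since $a-b=1$, every prime factor of $a^p-b^p$ is $\equiv1\pmod p$. So $(u-\varepsilon v)^2\equiv1\pmod p$.

Now $p$ divides both $u^2+v^2$ and $a^2+b^2$. It follows that $2uv\equiv-\varepsilon$ and $2ab\equiv-1\pmod p$. By (6),
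$$-1\equiv2a^pb^p\equiv\varepsilon\,2^{q-1}(2uv)^q\equiv-2^{q-1}\pmod p.$$
Together with (7), this gives
$$q=2ps+1\quad\text{with}\quad p\mid4^s-1\qquad(m=p). \tag{8}$$

**Case II: $q\mid ab$.** The argument is symmetric in $a$ and $b$, so suppose $q\mid b$. Then $u=u_1^m$, $f(u,v)=C^m$ and $qv=v_1^m$.

Let $p\mid m$ and let $\zeta$ be a primitive $p$-th root of unity. Put $A=a^{2m/p}$ and $B=b^{2m/p}$, so that $p\mid A+B$. The algebraic integer
$$\gamma=\frac{A+\zeta B}{1-\zeta}=A+\frac{\zeta(A+B)}{1-\zeta}$$
is prime to $pq$ and congruent to $A$ modulo $(1-\zeta)^2$.

Each prime ideal dividing $\gamma$ divides $y$. Modulo such a prime, $q^2\equiv(-v_1^2/u_1^2)^m$ is a $p$-th power. So the power residue symbol $(q/\gamma)_p$ equals $1$. Eisenstein's reciprocity law [IR, Chapter 14] gives $(\gamma/q)_p=1$.

By complex conjugation, $(\cdot/q)_p$ is trivial on real elements prime to $q$. Since
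$$\gamma^2\,\zeta\,(\zeta+\zeta^{-1}-2)\equiv A^2\pmod q,$$
we obtain $(\zeta/q)_p=1$. This means that $q^{p-1}\equiv1\pmod{p^2}$.

Consequently $q^2y\equiv(q^2u_1^{2m/p})^p+(v_1^{2m/p})^p\pmod{p^2}$. The right side is a sum of two $p$-th powers divisible by $p$, so $p^2\mid y$. As in Case I, (6) gives $p\mid q-1$. Combined with $q^{p-1}\equiv1\pmod{p^2}$, this yields
$$q\equiv1\pmod{2p^2}\quad\text{for every prime }p\mid m. \tag{9}$$

### 4.2. Lower bounds for $X$

From now on, $p$ is the largest prime factor of $m$. Note that $X^{2m}>y^q$.

In Case II we have $|v|\ge q^{m-1}$. By (9),
$$X>q^{4q/5}>p^q. \tag{10}$$

In Case I put $U=\max(|u_1|,|v_1|)$. Then
$$X>U^q,\qquad U\ge2,\qquad U>\frac m{\log(3q/2)}. \tag{11}$$
Only the last inequality needs proof. Since $|u_1|\ne|v_1|$, the angle $\vartheta$ between $u+iv$ and the nearest coordinate axis satisfies
$$\vartheta\le(1-1/U)^m<\exp(-m/U).$$
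The corresponding angle for $(u+iv)^q$ is $\arctan((b/a)^m)$, and it is at most $q\vartheta$. By (7), $a>2^{q-1}\ge4^m$, so $(b/a)^m\ge 1-m/a>0.9$. Thus $q\vartheta>2/3$, which proves (11).

In Case I with $m=p$, we also have $v_p(a^2+b^2)=q\,v_p(y)-1\ge2q-1$. Hence
$$X>p^{\,q-1/2}. \tag{12}$$

### 4.3. The contradiction

**Suppose $p=5$.** By (7)–(9), $q\ge41$, and by (10) and (11), $X>2^q$. We have $h_5^-=1$ and $w^q<X^8$. Lemma 7, applied to a relation of length $H\le\sqrt{2q}$, gives
$$16<2^{\,q-4\sqrt{2q}}<X^{1-4H/q}<\frac{80H}{\pi q}<6,$$
which is absurd.

**Suppose $p\ge13$.** By (7)–(9), we have $q>10p$, except possibly when $m=p=17$ and $q=137$. In all cases $q>8p$. Proposition 6(a) gives
$$\frac{\log X}q\le S(q),\qquad S(t)=\frac{4\lambda^2}{(\lambda+3)^2}\cdot\frac{(p+2)\log(2pt)}t .$$
The function $S$ is decreasing. We have $\lambda>4.64$, $(p+2)/p\le15/13$ and $\log(20p^2)<2(\lambda-0.58)$. Therefore
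$$S(10p)<\frac{12}{13}\cdot\frac{\lambda^2(\lambda-0.58)}{(\lambda+3)^2}<\frac{12}{13}(\lambda-3.1)<\frac{12}{13}(\log p-1). \tag{13}$$
The middle inequality is equivalent to $3.48\lambda^2-9.6\lambda-27.9>0$, which holds for $\lambda\ge4.64$.

In Case II, (13) contradicts (10).

In Case I with $m=p$ and $q>10p$, (13) contradicts (12). For $(p,q)=(17,137)$ we have $S(137)<\frac54S(170)<2.2$, whereas (12) gives $(\log X)/q>2.8$.

There remains Case I with $m\ge5p$. If $q\ge6p^2$, then
$$S(q)<\frac{4(p+2)\log(12p^3)}{6p^2}<0.61<\log2,$$
contrary to (11). If $q<6p^2$, then (11) gives $U>5p/(2\log3p)$. Using $\log t\le t/13+1.57$ with $t=\log3p$, we find
$$\frac{\log X}q>\log U>\frac{12}{13}\log p-0.74,$$
contrary to (13). This proves Theorem 1. $\square$

## 5. Odd exponents: proof of Theorem 2

Now $\kappa=1$, $k$ is cubefree and $p$ is its largest prime factor. For a prime $\ell\mid X$, the sum $v_\ell(X)+v_\ell(k)$ is a positive multiple of $q$. Since $3\nmid k$,
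$$X\ge\min(3^q,5^{q-2})=3^q\quad\text{if }q\ge7,\qquad\text{and}\qquad q\mid X\ \Rightarrow\ q^q\mid X. \tag{14}$$

Suppose $q\mid h_p^-$. Then $p\ge29$, since $h_p^-\le3$ for $p\le23$. If $q\ge7p\log p$, Proposition 6(a) and (14) give $q\log3\le2(p+5)\log(pq)$, which is false in this range. So (i) holds.

From now on assume $q\nmid h_p^-$. We have $\alpha=(X+\omega)/2$ and $\mu^q-1=\omega/\bar\alpha$. Hence the integral ideal $(\mu-1)\bar{\mathfrak a}$ divides $\mathfrak p^{1-e}$. Also $\mu\bar\mu=1$ implies $\mu\equiv\pm1\pmod{\mathfrak p}$, so $\mu\equiv\rho\equiv(-1)^e\pmod{\mathfrak p}$. It follows that
$$w\,\mathrm N(\mu-1)=p^{1-e}. \tag{15}$$
Identities of this type were used for Catalan's equation by Bugeaud and Hanrot [BH] and, through local expansions, by Mihăilescu.

### Step 1. We have $q<3g$, and $q<p$ if $q\mid X$.

We may assume $q>p$. Put $Z=w^{1/(2g)}$. Since $(X/2)^{2g}\le p^ew^q<a^{2g}$ and $p^{1/(2g)}<3/2$, we have $X/3<Z^q<a$. By (14) and (5),
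$$Z>2.5,\qquad X>1.9Z^q,\qquad |\epsilon_t|<0.001.$$

A relation of length $H\le q/g-1$ would give $1.9Z^q<1.6\cdot2^gZ^{q-g}$ by Lemma 7. This is false, so
$$\text{there is no relation of length at most }q/g-1. \tag{16}$$
In particular, no $j_t$ is zero. Also, (15) gives
$$\prod_{t=1}^g2\left|\sin\frac{\pi(j_t+\epsilon_t)}q\right|\le\sqrt p\;Z^{-g}. \tag{17}$$

*Suppose $q\ge5g$.* Put $h=\lfloor(q-g)/(2g)\rfloor\ge2$, so that $q<g(2h+3)$. The number of $\theta\in\mathbb Z^g$ with $\sum|\theta_t|\le h$ is at least
$$1+2gh+g(g-1)h(h-1).$$
Unless $g=h=2$, this exceeds $q$, and the pigeonhole principle gives a relation of length at most $2h\le q/g-1$. If $g=h=2$, then $q\in\{11,13\}$, and there is a relation of length at most $\lfloor\sqrt{2q}\rfloor\le q/2-1$. Both cases contradict (16).

*Suppose $3g\le q<5g$.* By (16), the $|j_t|$ are distinct positive integers. Reorder them so that $|j_t|\ge t$. By concavity of the sine, the $t$-th factor in (17) is at least $2(t/g)\sin(0.999\pi/5)>1.16\,t/g$. By Stirling's formula, the product exceeds
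$$\sqrt{2\pi g}\,(1.16/2.72)^g>\sqrt p\;2.5^{-g},$$
contrary to (17).

*Suppose $q\mid X$.* Then (14) gives $Z>q/2$. Each factor in (17) exceeds $3/q$, which gives $Z<q/2$. This contradiction completes Step 1.

In particular $q\not\equiv1\pmod p$, and so $q\nmid w$. Let $\mathcal O=\mathbb Z_q\otimes\mathbb Z[\zeta]$. This ring is unramified over $\mathbb Z_q$, so $q$-th roots in it are unique.

### Step 2. If $p\mid X$ or $q\mid X$, then (ii) or (iii) holds.

If $p\mid X$, work in $\mathbb Z_p[\zeta]$, where $\mu\equiv-1\pmod{\mathfrak p}$. Otherwise work in $\mathcal O$. With $s=X/\omega$, in both cases
$$\mu=-\frac{(1+s)^{1/q}}{(1-s)^{1/q}},\qquad (\mu-1)^q\,\bar\alpha=2^{q-1}\omega E^q,\qquad E=\sum_{j\ge0}\binom{1/q}{2j}s^{2j}.$$
Taking norms and using (15), we get
$$p^{(1-e)(q-1)}=2^{(p-1)(q-1)}\,\mathrm N(E)^q .$$

If $p\mid X$, then $e=1$ and $E\equiv1\pmod{p\mathfrak p}$. So $2^{(p-1)(q-1)}\equiv1\pmod{p^2}$. Since $p\nmid q-1$, (ii) holds.

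Otherwise $e=0$, and (14) gives $E\equiv1\pmod{q^{2q-2}}$. Together with Step 1, this gives (iii).

It remains to exclude the case $\gcd(pq,X)=1$, which we now assume.

### Step 3. We have $q\mid ab$.

This step adapts an argument of Mihăilescu [Mi, Theorem 2]. Suppose $q\nmid ab$ and put $t=-b/a\in\mathbb Z_q^\times$. Then $t^2\not\equiv1\pmod q$, since $q\nmid a^2-b^2=X$.

The unit $\nu=(1-t\zeta)/(1-t\zeta^{-1})=\zeta\rho$ is a $q$-th power in $\mathcal O$. Hence $\nu^q\equiv\sigma_q\nu\pmod{q^2}$. Write
$$(1-tz)^q=1-tz^q-qP(z),\qquad P(z)\equiv\sum_{j=1}^{q-1}\frac{t^jz^j}j+c_qz^q\pmod q,$$
for some constant $c_q$. The congruence becomes $P(\zeta)(1-t\zeta^{-q})\equiv P(\zeta^{-1})(1-t\zeta^q)\pmod q$, that is,
$$\sum_{j=1}^qc_j(\zeta^j-\zeta^{-j})\equiv0\pmod q,\qquad c_j=\frac{t^j-t^{2-j}}j\quad(j<q).$$
Put $c_j=0$ for $j>q$. The elements $\zeta^j-\zeta^{-j}$, $1\le j\le g$, are independent modulo $q$. Since $q<3g$,
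$$c_j-c_{p-j}+c_{p+j}\equiv0\pmod q\qquad(1\le j\le g).$$

If $q<p-2$, then $j=2$ gives $t^2\equiv1$, a contradiction.

If $(p,q)=(7,5)$, then $t^2\equiv-1$, so $c_3\equiv0\not\equiv c_4$. This contradicts the case $j=3$.

In all remaining cases $p\ge11$ and $q\ge g+3$. Then $c_j\equiv c_{p-j}$ for the four values $g-1\le j\le g+2$. Explicitly,
$$t^j\big(p+j(t^{2-p}-1)\big)-t^{-j}\big(pt^2+j(t^p-t^2)\big)\equiv0\pmod q.$$
Since $t\not\equiv t^{-1}$, the sequences $t^{\pm j}$ and $jt^{\pm j}$ are linearly independent over $\mathbb F_q$ on any four consecutive integers. So $p\equiv0\pmod q$, again a contradiction.

### Step 4. We have $q\nmid ab$.

Replacing $x$ by $-1-x$ changes $(\alpha,\mu)$ to $(-\bar\alpha,\bar\mu)$ and preserves (15). So it suffices to exclude $q\mid x$, where $x$ is a nonzero integer of either sign.

Let $\eta$ be the $p$-th root of unity with $\eta^q=\zeta$. Then
$$(\eta\mu)^q=\frac{1+x(1+\zeta)}{1+x(1+\zeta^{-1})},\qquad w^q=\mathrm N\big(1+x(1+\zeta)\big).$$
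A $q$-th power in $\mathcal O$ that is $1$ modulo $q$ is $1$ modulo $q^2$. So $x=qx'$ with $q\mid x'$. The binomial series gives, modulo $x'^2\mathcal O$,
$$\frac{\eta(\mu-1)}{1-\eta}\equiv1+x'\,\frac{\eta^q-\eta^{-q}}{1-\eta},\qquad w\equiv1+(p-2)x'.$$

Let $q_0$ be the least positive residue of $q$ modulo $p$. The number
$$\frac{\eta^q-\eta^{-q}}{1-\eta}=-\sum_{j=-q}^{q-1}\eta^j$$
has trace $2q_0-p$. By (15),
$$1=\frac{w\,\mathrm N(\mu-1)}p\equiv1+2(q_0-1)x'\pmod{x'^2\mathbb Z_q}.$$
Thus $q\mid q_0-1$. This is impossible because $1<q_0\le q$.

Steps 3 and 4 contradict each other, so one of (i)–(iii) holds.

### The primes $p\le37$

We have $h_p^-=1$ for $p\le19$, and $h_p^-=3,8,9,37$ for $p=23,29,31,37$ respectively [Wa]. Since $q\ge5$ and $q\ne p$, (i) fails. None of these primes is Wieferich, so (ii) fails.

For (iii) there are 45 pairs of primes $5\le q<p\le37$. Direct calculation shows that $2^{(p-1)(q-1)}\equiv p^{q-1}\pmod{q^2}$ holds for only four of them. For those four, the congruence fails modulo a higher power of $q$:

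| $(p,q)$ | modulus | $2^{(p-1)(q-1)}$ | $p^{q-1}$ |
|---|---|---|---|
| $(19,5)$ | $5^4$ | $571$ | $321$ |
| $(17,11)$ | $11^3$ | $34$ | $1244$ |
| $(29,11)$ | $11^3$ | $815$ | $1057$ |
| $(17,13)$ | $13^3$ | $1977$ | $1132$ |

So (iii) fails too. Finally, every odd $k\le40$ prime to $3$ is cubefree with $p\le37$. This proves Theorem 2. $\square$

## 6. Almost all exponents: proof of Theorem 3

Proposition 6(b) bounds $x$ and $q$ in terms of any large terminal prime, however large $k$ is. We show that most $k$ have a terminal prime that is small compared with $k$, and that each pair $(x,q)$ occurs for few $k$.

**Lemma 8.** *For fixed $x\ge1$ and a fixed prime $q\ge5$, the number of $k\le Y$ for which $a^k+b^k$ is a $q$-th power is $O(aq\log Y)$, with an absolute constant.*

*Proof.* Sort these $k$ by the residue of $k$ modulo $q$ and the residue of $yb^{-\lfloor k/q\rfloor}$ modulo $a$. There are at most $aq$ classes.

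Let $q\le k_1<k_2=k_1+qj$ lie in the same class, with $q$-th roots $y_1$ and $y_2$. Put $y'=y_1b^j$. Then $y_2\equiv y'\pmod a$, both numbers are prime to $a$, and
$$y_2^q-y'^q=a^{k_1}(a^{qj}-b^{qj})>0.$$
Lifting the exponent at each prime dividing $a$ gives $a^{k_1}\mid q(y_2-y')$. Hence $a^{k_1}<qy_2<qa^{(k_2+1)/q}$. Since $q\le a^{k_1/2}$, we get $k_2>2k_1$. Each class therefore contains $O(\log Y)$ exponents in $[q,Y]$. $\square$

Let $Y$ be large, and put $P_1=(\log\log Y)^2$ and $P_2=(\log Y)^{1/7}$. By the sieve of Eratosthenes and Mertens' theorem, the number of $k\le Y$ with no prime factor in $[P_1,P_2]$ is
$$\ll Y\,\frac{\log P_1}{\log P_2}+2^{P_2}\ll Y\,\frac{\log\log\log Y}{\log\log Y}.$$

Next consider the $k\le Y$ divisible by $p\ell$ for some primes $p\in[P_1,P_2]$ and $\ell\equiv1\pmod p$. By the Brun–Titchmarsh inequality, their number is at most
$$\sum_{P_1\le p\le P_2}\frac Yp\sum_{\substack{\ell\le Y\\ \ell\equiv1\ (p)}}\frac1\ell\ \ll\ \sum_{p\ge P_1}\frac{Y\log\log Y}{p^2}\ \ll\ \frac Y{\log\log Y}.$$

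Every other $k\le Y$ has a terminal prime in $[P_1,P_2]$. If (1) has a solution for such a $k$, Proposition 6(b) gives $q\le P_2^3$ and $a\le\exp(P_2^6)$. Summing Lemma 8 over these pairs, the number of such $k$ is at most
$$\exp\big(O((\log Y)^{6/7})\big)=Y^{o(1)}.$$
This proves Theorem 3. $\square$
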